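# Impurity Levels and Critical Couplings in the $s=1$ Heisenberg Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $s=1$ antiferromagnetic Heisenberg chain with a local impurity of arbitrary strength is treated rigorously. We show that the spectrum near the edge of the Haldane gap is determined exactly by a finite analytic matrix. It follows that any impurity binds only finitely many states, and that their number changes only at isolated critical couplings. For a modified bond and for an $s=1/2$ impurity, with either sign of the coupling, we determine how the lowest level that raises the spin enters the gap. The square root of its binding energy extends analytically through every nonzero critical coupling. The binding energy therefore vanishes as an even power of $J'-J'_c$, and quadratically unless one Taylor coefficient is zero. For an antiferromagnetic bond this level has only finitely many critical couplings in all.

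## I. Introduction

Haldane predicted that antiferromagnetic chains of integer spin have a gap [1]. For $s=1$ its numerical value is $\Delta\simeq0.4105J$ [2]. A computer-assisted proof that it is positive appeared in 2026 [3] and has since been sharpened [4]. Building on that proof, Tasaki showed that the infinite chain has a unique translation-invariant ground state [5].

Doping puts states into the gap, as neutron scattering on Y$_{2-x}$Ca$_x$BaNiO$_5$ has shown [6]. Sørensen and Affleck [7] studied two models of a dopant with the density matrix renormalization group (DMRG). For a bond of strength $J'$ they found a triplet level when $J'\lesssim0.7J$ or $J'\gtrsim2J$. For a spin $1/2$ they found two levels, which disappear near $J'=0.35J$ and $0.45J$. From a one-particle model they suggested that the binding energy vanishes as $(J'-J'_c)^2$, and they noted that the argument was incomplete. Later DMRG work moved the bond thresholds to about $J$ and $1.4J$ [8,9]. Both impurities have also been treated in a domain-wall approximation [10].

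For Schrödinger operators such threshold laws are classical [11]. In the spin chain the impurity also deforms the ground state, and the edge of the continuum moves with the coupling. The rigorous theory of local excitations in Ref. [12] assumes an isolated band and has no impurity. We know of no published proof even that the number of impurity levels is finite.

We set $J=1$. Let $\omega$ be the ground state of
$$H=\sum_x h_x,\qquad h_x=\mathbf S_x\cdot\mathbf S_{x+1},$$
represented by a vector $\Omega$ in its Hilbert space $\mathcal H$, with $H\Omega=0$. The exact gap is denoted by $\Delta$. An *impurity* is a self-adjoint operator $V$ acting on finitely many spins and on an internal space $\mathbb C^d$, $d\ge1$. We study $H_V=H+V$ on $\mathcal K=\mathcal H\otimes\mathbb C^d$, and write $E_0$ for the bottom of its spectrum. The models of Ref. [7] are
$$V=(J'-1)h_0,\tag{1.1}$$
$$V=-h_0+J'\,\mathbf s\cdot(\mathbf S_0+\mathbf S_1),\qquad s=\tfrac12 .\tag{1.2}$$

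**Theorem 1.** *Let $V=V_0+\lambda V_1$ be any family of impurities.*

*(a) For every real $\lambda$ the essential spectrum begins at $E_0+\Delta$, and only finitely many states lie below it.*

*(b) The number of states in $(E_0,E_0+\Delta)$ changes at only finitely many $\lambda$ in any bounded interval. If a level reaches the continuum at $\lambda_c$, its binding energy is a convergent series in a fractional power of $|\lambda-\lambda_c|$, with leading exponent at least one.*

**Theorem 2.** *For (1.1) or (1.2) with $J'\ne0$, the ground states form one multiplet, of spin $S_0$. Let $E_0+\Delta_{\rm imp}$ be the bottom of the spectrum with total $S^z=S_0+1$, and put $E_b=\Delta-\Delta_{\rm imp}\ge0$.*

*(a) Suppose $E_b(J'_c)=0$ with $J'_c\neq0$. Then $E_0+\Delta$ is not an eigenvalue in this sector. There are finitely many real analytic functions $\kappa_l$, possibly none, which vanish at $J'_c$ and satisfy*
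$$E_b(J')=\max\{0,\kappa_1(J'),\dots,\kappa_n(J')\}^2\tag{1.3}$$
*near $J'_c$.*

*(b) $\Delta_{\rm imp}$ is continuously differentiable for $J'\neq0$. On a side of $J'_c$ where a level is bound,*
$$E_b=A\,(J'-J'_c)^{2\nu}\,[1+O(J'-J'_c)],\qquad A>0,\tag{1.4}$$
*with a positive integer $\nu$. If binding occurs on one side only, $\nu$ is odd.*

*(c) For an antiferromagnetic bond $S_0=0$. The couplings $J'>0$ with $E_b=0$ form a finite union of compact intervals, possibly single points, which contains $J'=1$.*

The new results are the finiteness statements and the threshold law, which need no small parameter. Section II reduces the problem to a one-magnon equation, and Sec. III collects the properties of the pure chain that we need. Both sections are preparatory. Section IV treats general impurities, and Sec. V treats the models (1.1) and (1.2).

## II. Methods

### A. Results used

The letters $C,c$ denote positive constants that may change from line to line. An operator is *almost local* at $x$ if operators on $[x-r,x+r]$ approximate it with an error decaying faster than any power of $r$. We call the total $S^z$ the *charge*. We use the following facts.

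(i) The state $\omega$ is the only translation-invariant ground state. It is pure, rotation invariant, gapped, and the limit of the ground states of even rings (Ref. [5], Theorems 2.1 and 2.2). Any translation-invariant state of minimal energy density is a ground state [13], and so equals $\omega$.

(ii) A pure gapped ground state of a finite-range chain is mapped to a product state by a finite-time evolution with a quasi-local generator [14]. This map and its inverse preserve almost locality, uniformly in $x$ [15]. Also,
$$|\omega(AB)-\omega(A)\omega(B)|\le C\|A\|\|B\|e^{-cr}$$
if $A$ is supported in an interval and $B$ at distance $r$ from that interval (Ref. [14], Theorem 4.6).

(iii) By the Lieb–Robinson bound [15], $e^{itH_V}Ae^{-itH_V}$ is within $C\|A\|e^{v|t|-r}$ of an operator supported within distance $r$ of the interval carrying $A$. The same holds for $e^{itH_V}e^{-itH}$ around the impurity. The two dynamics agree to this accuracy on operators at distance $r$ from the impurity.

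(iv) Suppose an analytic function is bounded by $1$ on a domain, and by $e^{-s}$ on a fixed disc or segment in it. Then it is bounded by $e^{-\theta s}$ on a given compact subset, with $\theta>0$ independent of the function and of $s$. This is the two-constants theorem. For several variables we apply it to one at a time.

**Lemma 1.** *Let $T(s,t)$ be a finite matrix, analytic near the origin and Hermitian for real arguments. Suppose $\partial_sT(0,0)$ is definite on the $n$-dimensional kernel of $T(0,0)$. Then $\det T$ is a nonvanishing function times $\prod_{l=1}^n(s-s_l(t))$, with real analytic $s_l$.*

*Proof.* The Schur complement on the kernel vanishes at the origin and is strictly monotone in $s$. Its determinant has a zero of order $n$ in $s$ at $t=0$. For small real $t$, each of its $n$ eigenvalues crosses zero once. The Weierstrass polynomial therefore has only real roots, and such roots are analytic in $t$ by Rellich's lemma [16]. ∎

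### B. Counting excitations

By (ii) the spins can be traded for commuting *dressed sites*, each almost local, over which $\Omega$ is a product vector. Call a dressed site *empty* if it is in the state it has in $\Omega$.

Let $n_x$ project on the states in which $x$ is not empty. Put $N_X=\sum_{x\in X}n_x$ and $N=N_{\mathbb Z}$. Let $\Pi_X$ project on the states that are empty outside $X$, and let $\mathbb E_X$ take the expectation in $\Omega$ over the dressed sites outside $X$.

An operator $A$ almost local at $x$ is the sum of the successive differences $A_r$ of $\mathbb E_{[x-r,x+r]}A$. Their norms decay faster than any power. Each inherits from $A$ the property $\omega(A)=0$ or $A\Omega=0$.

If $\omega(A)=0$, then $A_r$ has no matrix element between two vectors that are empty on $X=[x-r,x+r]$. The projection on the complementary states is at most $N_X$. For a family $A^{(x)}$ of zero mean this gives
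$$\Big(\sum_x|\langle A^{(x)}u,\psi\rangle|^2\Big)^{1/2}\le 2\sum_r\sqrt{2r+1}\,\sup_x\|A^{(x)}_r\|\;\|u\|_N\|\psi\|_N ,\tag{2.1}$$
where $\|\psi\|_N^2=\langle\psi,(1+N)\psi\rangle$.

Following Hastings and Kitaev [17], take a real Schwartz function $f$ of integral one whose Fourier transform is supported in $(-\Delta,\Delta)$, and put
$$\tilde h_x=\int f(t)\,e^{itH}\,(h_x-\omega(h_x))\,e^{-itH}\,dt .$$
These operators are self-adjoint and almost local, and they annihilate $\Omega$. They generate the same dynamics as the $h_x$, because $\sum_xh_x$ is conserved. Hence $H=\sum_{x,r}\tilde h_{x,r}$ on the vectors that are empty outside a finite interval, which form a core. Since $\pm\tilde h_{x,r}\le\|\tilde h_{x,r}\|N_{[x-r,x+r]}$, we have $H\le CN$.

For an interval $I$, let $H^I=\sum_{x,r}\mathbb E_I\tilde h_{x,r}$. This is the compression of $H$ to the range of $\Pi_I$, regarded as an operator on $I$. It vanishes on the empty state and is at least $\Delta$ on the orthogonal complement.

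Cut the line into blocks of length $\ell$, and let ${\rm Av}$ denote the average over the $\ell$ positions of the cuts. A term $\tilde h_{x,r}$ crosses a cut for a fraction at most $2r/\ell$ of these positions. Replacing it by $\sum_I\mathbb E_I\tilde h_{x,r}$ then costs at most $2\|\tilde h_{x,r}\|N_{[x-r,x+r]}$. Thus
$$H\ge{\rm Av}\sum_IH^I-\frac{C_1}{\ell}N ,\tag{2.2}$$
with $C_1$ independent of $\ell$.

**Lemma 2.** $N\le CH$.

*Proof.* By (2.2) it suffices to find $\ell$ such that $H^I\ge(2C_1/\ell)N_I$ for all $I$ of length $\ell$. If there is none, then for each $\ell$ there is a unit vector orthogonal to $\Omega$, empty outside some such $I$, with
$$\Delta\le\langle H\rangle<2C_1\langle N\rangle/\ell\le2C_1 .$$
These states have bounded energy, and a density of excitations bounded below.

The terms $\tilde h_x$ with $x\notin I$ contribute $O(1)$ to the energy. Average each state over the translations by $x\in I$. Every limit point $\rho$ is translation invariant and has $\rho(\tilde h_0)\le0$. Energy conservation in a translation-invariant state gives $\rho(\tilde h_0)=\rho(h_0)-\omega(h_0)$. Hence $\rho=\omega$ by (i).

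Since $\omega$ is pure, the uniform distribution over the translated states converges to the point mass at $\omega$. The operators $n_x$, translated to the origin, form a norm-precompact set on which $\omega$ vanishes. Therefore $\langle N\rangle/\ell\to0$, a contradiction. ∎

We now choose vectors that detect every state near the gap edge $z_0=E_0+\Delta$. Let $A_j$ run over the matrix units of the $S^z$ basis on $[-r_0,r_0]$, with their means subtracted, and let $A_{j,x}$ be their translates. Let $g_i$ be an orthonormal basis of ground states of $H_V$.

Define $\mathcal F$ to map the standard basis of an $\ell^2$ space to the vectors $A_{j,x}g_i$ and to finitely many extra vectors $B_lg_1$. The $B_l$ are local operators on the chain and the impurity, and their indices are assigned the position $x=0$. Define $\mathcal F_0$ in the same way from the vectors $A_{j,x}\Omega$ alone.

**Lemma 3.** *$H_V$ has no essential spectrum below $z_0$. One can choose $r_0$, the $B_l$, and $\mu,\delta>0$ so that*
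$$H_V+\mu\mathcal F\mathcal F^*\ge z_0+\delta,\qquad H+\mu\mathcal F_0\mathcal F_0^*\ge\Delta+\delta\ \text{ on }\Omega^\perp .\tag{2.3}$$

*Proof.* Put $L=H_V-E_0$. Merge the blocks that meet $[-\ell,\ell]$ into a central block $I_0$, which leaves (2.2) valid. Let $L^{I_0}\ge0$ be the compression of $L$ to the range of $\Pi_{I_0}$. Let $N_{\rm bl}$ count the other blocks that are not empty. Since $\mathbb E_{I_0}V\to V$, Lemma 2 gives
$$L\ge{\rm Av}\,[L^{I_0}+\Delta N_{\rm bl}]-\epsilon_\ell(L+1),\qquad\epsilon_\ell\to0 .\tag{2.4}$$
The space $N_{\rm bl}=0$ is finite dimensional, which proves the first claim. Hence the ground projection $P$ has finite rank, and $L\ge\gamma(1-P)$ for some $0<\gamma\le\Delta$.

For each noncentral block $I$, let $e$ run over an orthonormal basis orthogonal to its empty state, and put $b_{I,e}=|e\rangle\langle{\rm empty}|$. Checking the cases $N_{\rm bl}=0$, $1$ and $\ge2$ separately gives
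$$L^{I_0}+\Delta N_{\rm bl}\ge(\Delta+\gamma)(1-\Pi_{I_0})-\gamma\sum_{I,e,i}|b_{I,e}\Pi_{I_0}g_i\rangle\langle b_{I,e}\Pi_{I_0}g_i| .$$
We make three replacements on the right. Each multiplies the subtracted terms by a constant and costs an arbitrarily small multiple of $L+1$.

1. Replace $\Pi_{I_0}g_i$ by $g_i$. As $\sum_{I,e}b_{I,e}b_{I,e}^*\le N$, the cost is at most $C\sum_i\|g_i-\Pi_{I_0}g_i\|^2N$. We now fix a large $\ell$.
2. Replace each $b_{I,e}$ by an approximation of zero mean supported within distance $r_0$ of a site of $I$. By (2.1) the cost is small for large $r_0$. The approximations are combinations of the $A_{j,x}$ with uniformly bounded coefficients.
3. Approximate a basis of the range of $\Pi_{[-2\ell,2\ell]}$ by vectors $B_lg_1$. This is possible because the local operators act irreducibly.

The result is $(1+\epsilon)L+C\mathcal F\mathcal F^*\ge\Delta+\gamma-\epsilon$ with $\epsilon$ as small as we wish. This gives the first inequality in (2.3). The second follows in the same way without a central block. ∎

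If $V$ conserves charge, we take the $g_i$ and $B_l$ of definite charge. Everything below then splits into charge sectors.

### C. The one-magnon equation

Apply Lemma 3 at a coupling $\lambda_0$. The ground states continue to analytic eigenvectors $g_i(\lambda)$, orthonormal for real $\lambda$, with analytic eigenvalues $E_i(\lambda)$ [16]. We use them to define $\mathcal F(\lambda)$. For complex $\lambda$, $\mathcal F^*$ means $\mathcal F(\bar\lambda)^*$.

By (2.1) and Lemma 2, $H'=H_V+\mu\mathcal F\mathcal F^*$ is an analytic family of forms. By (2.3), its resolvent $R'(z)$ is analytic near $(z_0,\lambda_0)$. Write $R(z)=(H_V-z)^{-1}$ and define
$$D(z)=1-\mu\mathcal F^*R'(z)\mathcal F,\qquad\text{so that}\qquad D(z)^{-1}=1+\mu\mathcal F^*R(z)\mathcal F .\tag{2.5}$$
For $\psi=\mu R'\mathcal Ff$ we have
$$(H_V-z)\psi=\mu\mathcal FDf,\qquad\mathcal F^*\psi=(1-D)f .\tag{2.6}$$
This is the Birman–Schwinger principle. For real arguments, $H_V-z$ and $D(z)$ have isomorphic kernels and the same number of negative directions, and they are invertible together.

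Let $D^0(z)$ be the corresponding operator for the pure chain. It is a convolution, with a matrix symbol $\hat D(k,z)$. Put
$$D_\infty=\bigoplus_iD^0(z-E_i(\lambda))\oplus1 ,$$
where the identity acts on the extra indices.

**Lemma 4.** *Uniformly in a complex neighborhood of $(z_0,\lambda_0)$, we have $D=D_\infty+W$ with*
$$|D_\infty(x,y)|\le Ce^{-c|x-y|},\qquad|W(x,y)|\le Ce^{-c(|x|+|y|)} .\tag{2.7}$$

*Proof.* Let $\lambda$ be real at first. If $B'$ acts on $[-r,r]$ and the impurity, and $B$ acts outside $[-2r,2r]$, we claim that
$$|\langle g_i,B'(B-\omega(B))g_{i'}\rangle|\le C\|B\|\|B'\|e^{-cr}.\tag{2.8}$$
Choose vectors $u$, created from $\Omega$ by local operators, whose projections form a basis of the span of the $g_i$. By (iii), $e^{-itH_V}u$ is within $Ce^{v|t|-r}$ of a vector created on $[-r,r]$. So (ii) gives (2.8) for two such vectors, with an extra factor $e^{v(|t|+|t'|)}$.

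Laplace transformation gives the same bound for $R(z)u$ and $R(z')u'$ when ${\rm Im}\,z,{\rm Im}\,z'>v$. By (iv) it persists on a contour around the $E_i$. Integrating over that contour proves (2.8).

Next we show that
$$\langle A_{j,x}g_i,e^{-itH_V}A_{j',y}g_{i'}\rangle=\delta_{ii'}e^{-itE_i}\langle A_{j,x}\Omega,e^{-itH}A_{j',y}\Omega\rangle+O\big(e^{v|t|-c(|x|+|y|)}\big).$$
By symmetry take $|y|\ge|x|$, and move the time evolution onto $A_{j',y}$. By (iii), replace the evolved operator by a zero-mean approximation to its pure-chain evolution, supported within $|y|/8$ of $y$. If $|x|\le|y|/4$, both sides are exponentially small, by (2.8) and (ii). Otherwise apply (2.8) with $B'=1$ to the product of the two operators.

The first case also handles the extra vectors. By (ii) and (iii), the pure-chain term is $O(e^{v|t|-c|x-y|})$. Taking $t=0$ shows that $\mathcal F$ and $\mathcal F_0$ are bounded.

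For large ${\rm Im}\,z$, the operator $\mathcal F^*R\mathcal F$ is therefore a convolution plus a kernel that decays in both variables. Both parts are small in exponentially weighted $\ell^1$ norms. In these norms the decaying kernels form an ideal, so the Neumann series for (2.5) proves (2.7) there.

The entries of $D$ and $D_\infty$ are bounded and analytic on a connected domain that joins this region to $(z_0,\lambda_0)$ and includes complex $\lambda$. Now apply (iv). ∎

The convolution $D^0(\Delta)$ is not invertible, so it has approximate null vectors that move to infinity. By (2.6) and (2.7) they give a Weyl sequence for $H_V$. The essential spectrum thus begins exactly at $z_0$.

### D. Positivity

Rotate the odd sites by $\pi$ about the $z$ axis, as in the Marshall sign rule [18]. Call $H_V$ *unfrustrated* if, with a suitable phase convention for the impurity spin, it consists of diagonal terms and strictly negative hopping terms along the links of a chain containing all the spins. The pure chain is unfrustrated.

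Act on the vectors $\Omega\otimes|s^z\rangle$ with products of local matrix units in this basis and operators $e^{-tH_V}$. Let $\mathcal C_M$ be the closed convex cone generated by the resulting vectors of charge $M$. It is invariant under $e^{-tH_V}$ and is total in the sector $\mathcal K_M$.

Inner products within $\mathcal C_M$ are nonnegative. On an even ring this is the sign rule. Real-time correlations converge to those of the infinite chain by (i) and (iii). Imaginary-time correlations are Poisson integrals of them, since the Hamiltonians are uniformly bounded below.

We say that $v$ is *dominated* by $\phi$ if $C\phi\pm v\in\mathcal C_M$ for some $C$.

**Lemma 5.** *Let $H_V$ be unfrustrated.*

*(a) A nonzero closed subspace of $\mathcal K_M$ that is invariant under $e^{-tH_V}$ and the diagonal local operators equals $\mathcal K_M$.*

*(b) If $\phi\in\mathcal C_M$ is an eigenvector, the vectors dominated by $\phi$ are total in $\mathcal K_M$.*

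*(c) If the bottom of the spectrum in $\mathcal K_M$ is an eigenvalue, it is simple. Its eigenvector can be taken in $\mathcal C_M$, and it overlaps every nonzero element of $\mathcal C_M$.*

*Proof.* (a) The subspace is invariant under $[S^z_a,[S^z_b,H_V]]$, which is the hopping on the link $(a,b)$. Together with the diagonal operators, these generate all local operators of charge zero. The latter act irreducibly on $\mathcal K_M$, because $\omega$ is pure.

(b) Domination is preserved by $e^{-tH_V}$ and by diagonal projections, so (a) applies.

(c) Work in the closed real span of $\mathcal C_M$, and let $\mathcal C_M^*\supset\mathcal C_M$ be the dual cone. By Moreau's decomposition [19], a real bottom eigenvector can be written $\phi=\phi_+-\phi_-$, with $\phi_+\in\mathcal C_M$, $\phi_-\in\mathcal C^*_M$ and $\phi_+\perp\phi_-$. If $E$ is the eigenvalue,
$$\langle\phi_+,e^{E-H_V}\phi_+\rangle=\|\phi_+\|^2+\langle e^{E-H_V}\phi_+,\phi_-\rangle\ge\|\phi_+\|^2 .$$
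So $\phi_+$ is zero or an eigenvector. By (b), an eigenvector in $\mathcal C_M$ cannot be orthogonal to a nonzero element of $\mathcal C_M^*$. Hence $\phi\in\mathcal C_M$ or $-\phi\in\mathcal C_M^*$.

The same alternative holds for $-\phi$, and $\pm\phi$ cannot both lie in $\mathcal C_M^*$. Thus every real bottom eigenvector lies in $\pm\mathcal C_M$, and no two of them are orthogonal. ∎

## III. The Pure Chain

### A. Absence of a flat band

A flat band at the edge could produce infinitely many impurity levels, so we must exclude it in every spin sector.

**Lemma 6.** *$\Delta$ is not an eigenvalue of $H$, and it is the bottom of the spectrum in the sector of charge one.*

*Proof.* In the sector of charge one, an eigenvalue at $\Delta$ would be simple by Lemma 5. Its eigenvector would then be translation invariant up to a phase. This is impossible, since by (ii) long translations converge weakly to the projection $P_\Omega$ on $\Omega$. By isotropy,
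$$\Gamma(t):=\langle S_0^z\Omega,e^{-tH}S^z_0\Omega\rangle=o(e^{-t\Delta}).\tag{3.1}$$

To reach the singlets we use the Lee–Yang theorem, in the spirit of Refs. [20]. Take finitely many points $(x_a,t_a)$ in space and imaginary time. The variables $\sigma_a=(-1)^{x_a}S^z_{x_a}(t_a)$ have a joint distribution in the ground state that is symmetric under $\sigma\to-\sigma$. The function
$$Z(h)=\Big\langle\exp\sum_ah_a\sigma_a\Big\rangle$$
has no zeros when all ${\rm Re}\,h_a>0$.

For spin $1/2$ and couplings $J^z\ge|J^x|,|J^y|$, this is what the contraction proof of Asano and of Suzuki and Fisher gives for each Trotter approximant, with independent fields on all sites and time slices [21]. A sublattice rotation about a transverse axis puts our couplings in that form. Spin one is obtained by binding two spins $1/2$ ferromagnetically. All limits preserve the property by Hurwitz's theorem.

In the variable $e^{h_a}$, the function $e^{h_a}Z$ is a polynomial of degree two with its roots in the closed unit disc. Hence $m_a=\partial_a\log Z$ has nonnegative real part when all ${\rm Re}\,h_b>0$. Near $h=0$ it is analytic, and it is imaginary for imaginary $h$.

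Split the points into two groups $X$ and $Y$. In this paragraph and the next, constants depend only on the number of points. Fix $a\in X$, a small imaginary $h_X$, and $u\in[1,2]^Y$. Apply Nevanlinna's representation to $\zeta\mapsto m_a(h_X,\zeta u)$. For $n\geq1$ it bounds the $n$th Taylor coefficient by $C^n$ times the first. These coefficients are homogeneous polynomials of degree $n$ in $u$. Bernstein's inequality extends their bounds from the cube to the unit polydisc, at the cost of another factor $C^n$. For small complex $h_Y$ we obtain
$$|m_a(h_X,h_Y)-m_a(h_X,0)|\le C\sum_{b\in Y}\partial_bm_a(h_X,0).\tag{3.2}$$

Put $\Sigma=\sum_{a\in X,b\in Y}\langle\sigma_a\sigma_b\rangle$. Exchanging the groups in (3.2) gives $|m_b(h_X,0)|\le C\Sigma$ for small complex $h_X$. Since $\partial_bm_a=\partial_am_b$, Cauchy's estimate bounds the right side of (3.2) by $C\Sigma$. Integrating in $h_X$ gives
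$$|Z(h_X,h_Y)-Z(h_X,0)Z(0,h_Y)|\le C\Sigma$$
for small imaginary fields. These exponentials span all functions of the $\sigma_a$. So every covariance between bounded functions of the two groups is $O(\Sigma)$.

Let $\psi$ be obtained from $\Omega$ by a product of diagonal local operators and factors $e^{-sH}$. The covariance bound and the Schwarz inequality give
$$0\le\langle\psi,(e^{-tH}-P_\Omega)\psi\rangle\le C_\psi\Gamma(t).$$
Such $\psi$ are total in the sector of charge zero, by Lemma 5(a), and every multiplet has a member in that sector. By (3.1) there is no eigenvector at $\Delta$. If the spectrum of charge one began above $\Delta$, the same bound would move the whole gap above $\Delta$. ∎

### B. The band edge

By Lemma 4, $\hat D(k,z)$ is analytic for $k$ in a strip and $z$ near $\Delta$. It is positive for real $k$ and $z<\Delta$. If $\det\hat D(k,\Delta)$ vanished identically, $D^0(\Delta)$ would have a kernel, contrary to Lemma 6. So it has finitely many real zeros.

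For real $z$ we have
$$-\partial_zD^0=\mu\mathcal F_0^*R'^2\mathcal F_0\ge c\,(1-D^0)^2 .\tag{3.3}$$
Lemma 1 therefore applies. Near each zero, $\det\hat D$ is a nonvanishing function times $\prod_l(\varepsilon_l(k)-z)$, where the bands $\varepsilon_l\ge\Delta$ are analytic and not constant.

**Lemma 7.** *In a block of $\hat D$ with charge $m\neq0$, every band that touches $\Delta$ does so quadratically.*

*Proof.* The argument is that a positive kernel can only spread diffusively. Near a zero, and for real $k$,
$${\rm tr}\,\hat D(k,z)^{-1}=\sum_l\frac{Z_l(k)}{\varepsilon_l(k)-z}+O(1),$$
where the sum is over distinct bands. The residues $Z_l$ are meromorphic in $k$. By (3.3) they are bounded above and below by positive constants, so they are continuous.

Let $p$ be the highest order of contact, attained at $k_0$. For any real $k_1$ and $s\neq0$, as $\eta\downarrow0$,
$$\eta\,{\rm tr}\,\hat D(k_1+\eta^{1/p}s,\Delta-\eta)^{-1}\to\Phi_{k_1}(s)=\sum_l\frac{Z_l(k_1)}{1+a_ls^p},\qquad a_l>0 .$$
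The sum is over the bands with contact of order $p$ at $k_1$, and the convergence is bounded.

The left side is the Fourier transform of a measure on $\eta^{1/p}\mathbb Z$. By Sec. II D, $(-1)^{mx}\langle A_{j,x}\Omega,e^{-tH}A_{j,0}\Omega\rangle\ge0$. The measure is therefore positive for $k_1=m\pi$, and for any other $k_1$ its absolute value is this positive measure.

Passing to vague limits, $\Phi_{m\pi}$ is the Fourier transform of a positive measure. That measure is nonzero, because $\Phi_{k_0}\ne0$. If $p\ge4$, then $\Phi_{m\pi}''(0)=0$, so the measure is concentrated at the origin. This contradicts the decay of $\Phi_{m\pi}$ at infinity. ∎

## IV. General Impurities

### A. Reduction to a finite matrix

Let $w=e^{-a|x|}$, with $a>0$ so small that $w^{-1}Ww^{-1}$ is compact and analytic. Let $p$ be a common multiple of the orders of contact of the bands. For $\kappa>0$ define
$$G(\kappa)=w\,D^0(\Delta-\kappa^p)^{-1}w .$$

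Choose $0<b<a$ so that all zeros of $\det\hat D(k,\Delta)$ with $|{\rm Im}\,k|\le b$ are real. In the Fourier integral for $(D^0)^{-1}(x,y)$, shift the contour to ${\rm Im}\,k=b$. The shifted integral is analytic in $z$.

The poles crossed solve $\varepsilon_l(k)=\Delta-\kappa^p$, and so are analytic in $\kappa$. Each residue is $e^{ik(x-y)}$ times a polynomial in $x-y$, with coefficients meromorphic in $\kappa$. Thus $G$ is meromorphic at $\kappa=0$, and its singular Laurent coefficients have finite rank. Let $\mathcal S$ be the span of their ranges.

Choose a projection $Q_1$ on a finite set of positions that is injective on $\mathcal S$, and put $\tilde G=w(D^0+Q_1)^{-1}w$. This is meromorphic by the resolvent identity. For $\kappa>0$ it satisfies
$$0\le\tilde G\le G,\qquad Q_1\tilde GQ_1\le1 .$$
If $\tilde G$ had a pole, its leading coefficient would be a positive operator vanishing on $\mathcal S^\perp$ and on the range of $Q_1$. These subspaces span the whole space, so there is no pole.

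Add $Q_1$ to each block of $D_\infty$. The weighted inverse of the sum, which we again call $\tilde G$, is analytic in the variables
$$\kappa_i=(E_i(\lambda)+\Delta-z)^{1/p}.$$
By compactness there are a larger finite projection $Q_2$ and $\tau>0$ such that, at $(z_0,\lambda_0)$,
$$Y:=w^{-1}(W-Q_1+\tau Q_2)w^{-1}\ge-\frac1{2\|\tilde G(0)\|}.$$
It follows that $D+\tau Q_2$ is positive and invertible for nearby real arguments with all $\kappa_i>0$. Its weighted inverse is $(1+\tilde GY)^{-1}\tilde G$, which is analytic in $(\kappa_i,z,\lambda)$ near $(0,z_0,\lambda_0)$.

On the range of $Q_2$ we can therefore define the finite analytic matrix
$$T=1-\tau Q_2(D+\tau Q_2)^{-1}Q_2 .\tag{4.1}$$
Below the gap edge, $T$ is Hermitian. It has the same kernel dimension and the same number of negative eigenvalues as $D$, and hence as $H_V-z$. Moreover,
$$T^{-1}=1+\tau Q_2\,[1+\mu\mathcal F^*R(z)\mathcal F]\,Q_2 .\tag{4.2}$$

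### B. Number of levels

We can now prove Theorem 1. The essential spectrum was located in Sec. II C. The number of states below any $z<E_0+\Delta$ is at most the rank of $Q_2$, uniformly for $\lambda$ near $\lambda_0$. This proves part (a).

Fix $z_1$ slightly below $z_0$ and outside the spectrum at $\lambda_0$. The eigenvalues below $z_1$ are analytic near $\lambda_0$. Those between $z_1$ and the gap edge are the solutions of
$$\det T=0,\qquad\kappa_i^p=E_i(\lambda)+\Delta-z,\qquad\kappa_i>0 .$$
These conditions define a bounded semianalytic set. Its projection on the $(\lambda,z)$ plane is subanalytic and has finite fibers over $\lambda$. On each side of $\lambda_0$ it is therefore a finite union of disjoint graphs of convergent Puiseux series [22].

The multiplicity along each graph is constant, by the stability of isolated eigenvalues. The ground-state multiplicity is also constant on each side. So the number of levels is constant on each side of every $\lambda_0$, and it changes only finitely often in a bounded interval.

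Finally, min–max values are Lipschitz in $\lambda$, so no binding energy can vanish with an exponent below one. This proves part (b). ∎

## V. Bond Doping and $s=1/2$ Impurities

### A. The ground multiplet

The rotation of the half chain to the right of a bond $(x,x+1)$ by $\pi$ about the $z$ axis is implemented on $\mathcal H$ by a unitary $U$ [23]. It commutes with the global $\pi$ rotation about a transverse axis up to a sign, the Ogata index. For $\omega$ this sign is $-1$ (Ref. [24], Corollary 2.5, with Ref. [5], Theorem 2.3).

The unitary $U$ has a definite charge. The transverse rotation reverses that charge, so it is zero. Also
$$U^*HU=H-(S^+_xS^-_{x+1}+S^-_xS^+_{x+1}).\tag{5.1}$$
Indeed the two sides generate the same dynamics, and an additive constant is excluded because $U^2$ is a scalar.

The model (1.1) with $J'>0$ is unfrustrated. The ferromagnetic bond, and the model (1.2) with either sign of $J'$, become unfrustrated after conjugation by $U$ at $x=0$. We apply Secs. II and IV to the conjugated models.

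Every ground multiplet has a member of charge $0$ for (1.1), or $1/2$ for (1.2). By Lemma 5(c) there is only one multiplet. Its spin $S_0$ is locally constant in $J'$, and it cannot split, so all $E_i$ equal $E_0$. For the antiferromagnetic bond the ground state overlaps $\Omega$, which gives $S_0=0$.

From now on we work in the sector $M=S_0+1$. Every operator $A_j$ that occurs then has charge at least one. By Lemma 7 we may take $p=2$. By Lemma 6 and the Weyl sequence of Sec. II C, $z_0$ belongs to the essential spectrum in this sector, so $E_b\ge0$.

### B. Absence of a state at the edge

A normalizable state crossing the edge would generally give a linear onset of binding. Positivity rules this out for the lowest level.

**Lemma 8.** *If $E_b=0$, then $z_0$ is not an eigenvalue in the sector $M=S_0+1$.*

*Proof.* Suppose it is, with eigenvector $\phi\in\mathcal C_M$. The sequence $f=\mathcal F^*\phi$ lies in $\ell^2$ and solves $D_\infty f=-Wf$. In each block, its Fourier transform is $\hat D(k,\Delta)^{-1}$ applied to a function analytic in a strip. It is thus meromorphic there, and square integrability excludes real poles. So $f$ decays exponentially.

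Let $v$ be dominated by $\phi$. For real $z<z_0$ the resolvent preserves $\mathcal C_M$. Each $g_i$ is a bottom eigenvector in its own sector, so each $A_{j,x}g_i$ lies in the cone up to a phase. Therefore
$$|\langle A_{j,x}g_i,R(z)v\rangle|\le\frac{C_v}{z_0-z}\,|\langle A_{j,x}g_i,\phi\rangle| .$$
Thus $f_z=\mathcal F^*R(z)v$ decays exponentially, at a rate independent of $z$ and $v$.

The resolvent identity gives
$$D(z)f_z=s_z:=\mathcal F^*R'(z)v .$$
The right side is analytic in a disc around $z_0$ and decays exponentially on a real segment of that disc. By (iv) it decays exponentially on a smaller disc. This disc and the rate are independent of $v$.

Choose a small $a>0$ such that $\det\hat D(k,\Delta)$ has no zeros on ${\rm Im}\,k=\pm a$. Consider $D(z)$ on the Hilbert space of sequences with $e^{a|x|}f\in\ell^2$. Up to a compact operator it is a direct sum of Toeplitz operators with invertible symbols, so it is Fredholm near $z_0$. It is injective for real $z<z_0$.

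Let $\dagger$ denote the adjoint in this space. By the analytic Fredholm theorem,
$$\Lambda(z)=[D(\bar z)^\dagger D(z)]^{-1}D(\bar z)^\dagger$$
is a meromorphic left inverse near $z_0$. Hence
$$R(z)v=R'(z)v+\mu R'(z)\mathcal F\Lambda(z)s_z$$
continues meromorphically to a disc around $z_0$, with poles only at those of $\Lambda$.

The spectral measure of $v$ near $z_0$ is therefore carried by a finite set independent of $v$. Such $v$ are total by Lemma 5(b). So $z_0$ is an isolated eigenvalue, and it is simple by Lemma 5(c). This contradicts $z_0$ being in the essential spectrum. ∎

### C. The threshold law

Let $E_b(J'_c)=0$, and substitute $z=E_0(J')+\Delta-\kappa^2$ in (4.1). The matrix $T(\kappa,J')$ is analytic near $(0,J'_c)$. It is Hermitian for $\kappa>0$, and hence for all real $\kappa$.

At $J'_c$ there is no spectrum below the edge in our sector, so $T>0$ for $\kappa>0$. By Lemma 8, $\kappa^2R(z)\to0$ strongly in that sector. Equation (4.2) then gives $\kappa^2T^{-1}\to0$.

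The eigenvalues of $T(\kappa,J'_c)$ are analytic in $\kappa$. Those that vanish at $\kappa=0$ must therefore have simple zeros with positive slopes. In other words, $\partial_\kappa T$ is positive definite on the kernel of $T(0,J'_c)$.

By Lemma 1, the small zeros of $\det T$ are real analytic functions $\kappa_l(J')$ that vanish at $J'_c$. For $J'$ near $J'_c$, every level in this sector lies near the edge. The levels are thus exactly $E_0+\Delta-\kappa_l^2$ with $\kappa_l>0$. This proves (1.3) and Theorem 2(a).

On each side of $J'_c$, a single function attains the maximum in (1.3). If it is positive there and has a zero of order $\nu$, we obtain (1.4). If $\nu$ is even, the same function is positive on the other side as well.

Where $E_b>0$, the lowest level is simple and isolated in its sector, and hence analytic. Where $E_b=0$, Eq. (1.3) shows that the derivative is continuous and zero. This proves Theorem 2(b).

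### D. Weak and strong bonds

Let the impurity be a bond with $J'>0$, with singlet ground state $g$. We use a twisted trial state, in the manner of Lieb, Schultz and Mattis and of Tasaki [24,25]. The vector $Ug$ is odd under the transverse $\pi$ rotation, so it is orthogonal to all singlets. By (5.1) and isotropy,
$$\Delta_{\rm imp}\le-\tfrac43J_x\langle g,h_xg\rangle\tag{5.2}$$
for every bond $x$, where $J_x$ is its strength.

Taking $x=0$ gives $\Delta_{\rm imp}\le8J'/3$. For large $J'$, let $P_s$ project spins $0$ and $1$ on their singlet. We have $h_0\ge-2+(1-P_s)$. Comparison with a fixed local trial vector in the range of $P_s$ gives
$$\langle g,(1-P_s)g\rangle\le C/(J'-1).$$
Since $P_sh_1P_s=0$, Eq. (5.2) with $x=1$ shows that $\Delta_{\rm imp}\to0$ as $J'\to\infty$.

The set where $E_b=0$ is therefore a compact subset of $(0,\infty)$. It contains $J'=1$ by Lemma 6. Near each of its points it is defined by the finitely many analytic inequalities $\kappa_l\le0$. It is thus a finite union of intervals and points, which proves Theorem 2(c). ∎

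## VI. Discussion

Any local impurity in the $s=1$ Heisenberg chain binds finitely many states, and their number changes only at isolated couplings. No symmetry of the impurity is needed, so this includes local fields and local crystal-field terms. The only computer-assisted input is the proof of the Haldane gap, through Refs. [5] and [24].

For the two models of Sørensen and Affleck, the lowest level that raises the spin meets the continuum tangentially. This covers the strong-bond threshold of Refs. [7–9], the quartet threshold of the $s=1/2$ impurity, and any threshold of this level at ferromagnetic coupling. The bound state tends weakly to zero at the threshold, since a nonzero weak limit would contradict Lemma 8. This accounts for the delocalization seen in the DMRG spin profiles.

The proposed quadratic law is established up to one nondegeneracy condition. At a one-sided threshold the exponent is $2$ unless $d\kappa_l/dJ'$ vanishes there, in which case it is one of $6,10,\dots$. We have not excluded that accident. By the Hellmann–Feynman theorem, the exponent is $2$ precisely when the difference of $\langle\partial V/\partial J'\rangle$ between the bound state and the ground state, divided by $\sqrt{E_b}$, has a nonzero limit. This could be tested numerically.

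We have not located the critical couplings or shown that the set in Theorem 2(c) is a single interval. Nor have we decided whether strong ferromagnetic couplings bind. For the excited doublet of the $s=1/2$ impurity, only Theorem 1 applies.

## References

1. F. D. M. Haldane, Phys. Lett. A **93**, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).
2. S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).
3. OpenAI, *The periodic spin-one Haldane gap* and *A boundary-field gap for the spin-one Heisenberg chain*, preprints (2026).
4. S. Lu, arXiv:2611.11049.
5. H. Tasaki, arXiv:2610.34330.
6. J. F. DiTusa *et al.*, Phys. Rev. Lett. **73**, 1857 (1994).
7. E. S. Sørensen and I. Affleck, arXiv:cond-mat/9412094.
8. W. Wang, S. Qin, Z.-Y. Lu, L. Yu and Z. Su, arXiv:cond-mat/9509010.
9. X. Wang and S. Mallwitz, arXiv:cond-mat/9508132.
10. M. Kaburagi, T. Tonegawa and co-workers, arXiv:cond-mat/9304040 and cond-mat/9310061.
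11. B. Simon, Ann. Phys. **97**, 279 (1976); M. Klaus and B. Simon, Ann. Phys. **130**, 251 (1980).
12. J. Haegeman, S. Michalakis, B. Nachtergaele, T. J. Osborne, N. Schuch and F. Verstraete, arXiv:1305.2176.
13. O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).
14. W. De Roeck, M. Fraas and B. de O. Carvalho, arXiv:2511.14699.
15. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
16. F. Rellich, Math. Ann. **113**, 600 (1937); T. Kato, *Perturbation Theory for Linear Operators*, Chaps. II and VII.
17. M. B. Hastings, Phys. Rev. B **73**, 085115 (2006); A. Kitaev, Ann. Phys. **321**, 2 (2006).
18. W. Marshall, Proc. R. Soc. A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
19. J.-J. Moreau, C. R. Acad. Sci. Paris **255**, 238 (1962).
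20. C. M. Newman, Commun. Math. Phys. **41**, 1 (1975). The several-variable estimate (3.2) is of the "wedge-of-the-edge" type of J. E. Pascoe, Bull. London Math. Soc. **49**, 916 (2017).
21. T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
22. E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
23. T. Matsui, arXiv:1109.5778; Y. Ogata, Trans. Amer. Math. Soc. Ser. B **8**, 39 (2021).
24. H. Tasaki, arXiv:2609.34119.
25. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
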